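\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\models}{\vDash}
\newcommand{\ceq}{\coloneqq}
\newcommand{\fo}{\operatorname{FO}}
\newcommand{\eso}{\Sigma^1_1}
\newcommand{\excl}{\mathbin{|}}
\newcommand{\inex}{\fo(\subseteq,|)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\usq}{{\cup}\textsf{-sq}}
\newcommand{\ugame}{{\cup}\textsf{-game}}
\newcommand{\Eex}{E_{\mathsf{ex}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
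\newcommand{\cV}{\mathcal{V}}
\newcommand{\ta}{\bar a}
\newcommand{\tb}{\bar b}
\newcommand{\tc}{\bar c}
\newcommand{\ts}{\bar s}
\newcommand{\tu}{\bar u}
\newcommand{\tv}{\bar v}
\newcommand{\tw}{\bar w}
\newcommand{\tx}{\bar x}
\newcommand{\ty}{\bar y}
\newcommand{\tz}{\bar z}

\title[On Union Closure and Squares of Functions]{On Union Closure in Existential Second-Order Logic and Squares of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoelzel and Wilke answered a question of Galliani and Hella by showing that first-order logic with team semantics, extended by a suitable atom, captures the union closed fragment of existential second-order logic.
We give a short proof that needs no games.
Our atom says that the team is a union of sets $\Gamma\times\Gamma$, where $\Gamma$ is the graph of a function.
A single occurrence of it under existential quantifiers suffices, on finite and infinite structures alike.
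The same argument yields both myopic normal forms of Hoelzel and Wilke, with fewer atoms, and the expressive completeness of their original atom.
\end{abstract}

\maketitle

\section{Introduction}

A preservation theorem describes a semantic property of formulae by syntactic means.
The property studied here is \emph{union closure}: every union of relations satisfying $\phi(X)$ satisfies $\phi(X)$ again.
For first-order formulae it was characterised by Galliani and Hella \cite{GH13}, who called the corresponding syntactic form \emph{myopic}.
We are concerned with existential second-order logic, $\eso$.

The question comes from team semantics \cite{Hod97,Vaa07}, where formulae are evaluated on sets of assignments and thus define properties of relations.
Inclusion-exclusion logic $\inex$ defines all $\eso$-properties that hold for the empty relation \cite{Gal12}, and dependence logic defines the downwards closed ones among them \cite{KV09}.
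Inclusion logic $\fo(\subseteq)$ is union closed, but it does not reach all union closed $\eso$-properties.
Galliani and Hella \cite{GH13} proved this and asked whether the gap can be closed by natural union closed atoms.

Hoelzel and Wilke \cite{HW20,HW21} found an atom, $\ugame$, for which $\fo(\ugame)$ expresses every union closed formula of $\inex$.
They pass from a formula to a myopic one, from there to a model-checking game, interpret the game in the given structure, and store it in a team together with the complements of its relations.
The atom then refers to the winning strategies of the stored game.
They also characterise the fragment by myopic normal forms for $\eso$ and for $\inex$.
We know of no other proof of the theorem on the atom.

Our proof rests on the fact that projections commute with unions.
We show that the non-empty relations satisfying a $\eso$-formula are the projections of those sets $\Gamma\times\Gamma$, with $\Gamma$ the graph of a function, all of whose tuples satisfy a fixed quantifier-free formula.
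Projection is existential quantification in team semantics.
So it is enough to have an atom that recognises unions of such sets.

The ingredients have a history.
Our normal form is a variant, with a free relation, of the description of $\eso$ by Henkin quantifiers due to Enderton \cite{End70} and Walkoe \cite{Wal70}; for quantifiers with two rows see also \cite{Kry93}.
We derive it by Ackermann's elimination of function symbols \cite{Ack54}.
The atom is modelled on the atom $\mathcal R$ of \cite{GH13}, which asks that the team \emph{contain} a product of two graphs of functions.
The idea of defining the union closure of an arbitrary formula, rather than using union closure as a hypothesis, is from \cite{HW21}.
What we add is to represent the free relation as the image of one of the functions, and to ask that the team be \emph{covered} by the products it contains.

Sections \ref{sec:nf} and \ref{sec:atom} contain the whole proof of the main theorem.
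The later sections recover the statements of \cite{HW21} in their original form.
Section \ref{sec:myopic} gives the two myopic normal forms, with five second-order literals in place of eleven and two dependency atoms in place of eight.
Section \ref{sec:game} treats the atom $\ugame$.
No result of \cite{HW20,HW21} is assumed.

\section{Preliminaries}

\subsection*{Logic}
Structures $\fA$ have a non-empty universe $A$ of any cardinality, and we use the axiom of choice.
Quantified functions are allowed in $\eso$, as they can be replaced by their graphs.
We write $\theta^\fA$ for the relation defined by a first-order formula $\theta$.
The free relation $X$ always has arity $r\ge 1$, and $\pi\ta$ denotes the first $r$ entries of a tuple $\ta$ of elements or variables.\footnote{A sentence with team semantics is handled by adding a dummy free variable and quantifying it existentially after the translation.}

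\subsection*{Team Semantics}
A \emph{team} $X$ is a set of assignments, also called rows, with a common domain $\dom(X)$.
We put $X(\tx)\ceq\{s(\tx):s\in X\}$.
Formulae are in negation normal form, and every quantifier introduces a new variable.
In the usual (lax) semantics, $\fA\models_X\phi$ is defined as follows.
\begin{itemize}
\item A first-order literal holds in $X$ if it holds in every row.
\item $\phi\land\psi$ holds in $X$ if both $\phi$ and $\psi$ do.
\item $\phi\lor\psi$ holds in $X$ if $X=Y\cup Z$, where $\phi$ holds in $Y$ and $\psi$ in $Z$.
\item $\exists x\,\phi$ holds in $X$ if $\phi$ holds in some team on $\dom(X)\cup\{x\}$ whose restriction to $\dom(X)$ is $X$.
\item $\forall x\,\phi$ holds in $X$ if $\phi$ holds in the largest such team.
\end{itemize}
An \emph{atom} $\beta(\tx)$ expresses an isomorphism invariant property of $(A,X(\tx))$, and $\fo(\beta)$ is the logic obtained by adding it.
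As usual, an atom is available for tuples of all suitable lengths.
Inclusion $\tx\subseteq\ty$ means $X(\tx)\subseteq X(\ty)$, and exclusion $\tx\excl\ty$ means $X(\tx)\cap X(\ty)=\varnothing$.

First-order formulae are \emph{flat}: they hold in a team just if they hold in each row.
All formulae are \emph{local}: only the restriction of the team to the free variables matters.
We therefore evaluate $\phi(\tx)$ on teams with domain $\tx$ and identify such a team with the relation $X(\tx)$.
This gives a meaning to equivalence between $\phi(\tx)$ and a second-order formula $\psi(X)$.

\subsection*{Union Closure}
For a formula $\phi$ of either kind, let $\phi^\cup$ be the property of being the union of a family of relations that satisfy $\phi$.
The family may be empty.
Then $\phi$ is \emph{union closed} if it is equivalent to $\phi^\cup$.
The next lemma is standard, cf.\ \cite{Gal12,Gal18}.

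\begin{lem}\label{lem:easy}
If all atoms of a formula with team semantics are $\eso$-definable, then so is the formula.
If all its atoms are union closed, then so is the formula.
\end{lem}
\begin{proof}
Use induction.
Each semantic clause asks for teams that satisfy the immediate subformulae and are related to $X$ by a first-order condition.
Quantifying these teams as relations proves the first claim.
If the clause holds for each $X_i$, then the unions of the respective teams witness it for $\bigcup_iX_i$.
This proves the second.
\end{proof}

\section{A Normal Form for Existential Second-Order Logic}\label{sec:nf}

We describe a relation together with all its second-order witnesses by one function, which is constrained only at pairs of arguments.

\begin{defi}
Let $F\colon A^k\to A^\ell$.
Its \emph{square} and, for $\ell\ge r$, its \emph{trace} are
\[
\sq(F)\ceq\{(\ta,F(\ta),\ta',F(\ta')):\ta,\ta'\in A^k\},\qquad
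\tr(F)\ceq\{\pi F(\ta):\ta\in A^k\}.
\]
We call $F$ a \emph{solution} of a formula $\theta(\tu,\ty,\tv,\tz)$ in $\fA$ if $\sq(F)\subseteq\theta^\fA$.
\end{defi}

\begin{lem}\label{lem:nf}
For every $\phi(X)\in\eso$ there are $k,\ell\ge r$ and a quantifier-free formula $\theta(\tu,\ty,\tv,\tz)$ such that, in every structure, the non-empty relations satisfying $\phi$ are exactly the traces of the solutions $F\colon A^k\to A^\ell$ of $\theta$.
Moreover, every solution satisfies $\pi F(\ta)=\pi\ta$ whenever $\pi\ta\in\tr(F)$.
\end{lem}

\begin{proof}
\emph{From relations to functions.}
Every non-empty $P\subseteq A^m$ is the set of fixed points of an idempotent map $A^m\to A^m$: fix $P$ pointwise and send everything else to one element of $P$.
Hence $\exists R\,\chi$ is equivalent to $\exists g\,(\chi_0\lor\chi_1)$, where $g$ is a tuple of function symbols, $\chi_0$ has falsity in place of each atom $R\ts$, and $\chi_1$ has $g(\ts)=\ts$ in its place.
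Remove all quantified relations from $\phi$ in this way.
Then replace each atom $X\ts$ by $h(\ts)=\ts$, for new $r$-ary function symbols $h=(h_1,\dots,h_r)$, and Skolemise.
The result has the form $\exists\bar g\,\forall\tu\,\psi_0$ with $\psi_0$ quantifier-free and, after adding dummy variables, $k\ceq|\tu|\ge r$.
Put
\[
\psi\ceq\psi_0\land h(h(\pi\tu))=h(\pi\tu).
\]
Call an interpretation of the new symbols $\bar g,h$ \emph{good} if it satisfies $\forall\tu\,\psi$.
The fixed points of an idempotent map form its image.
So the non-empty relations satisfying $\phi$ are exactly the images of $h$ under good interpretations.

\emph{From several functions to one.}
List the terms occurring in $\psi$ whose outermost symbol is new as $t_i=f_i(\ts_i)$ for $1\le i\le\ell$, starting with $t_i=h_i(\pi\tu)$ for $i\le r$.
For a term or formula $e$, let $e^*(\tu,\ty)$ arise by replacing the outermost occurrences of the terms $t_i$ by variables $y_i$.
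Define
\[
\theta\ceq\psi^*(\tu,\ty)\land\bigwedge_{i,j\,:\,f_i=f_j}\big(\ts_i^{\,*}(\tu,\ty)=\ts_j^{\,*}(\tv,\tz)\to y_i=z_j\big).
\]
We claim that the solutions of $\theta$ are exactly the functions
\begin{equation}\label{eq:F}
F(\ta)=(t_1(\ta),\dots,t_\ell(\ta))
\end{equation}
given by good interpretations.
Such a function is a solution, because $\psi^*(\ta,F(\ta))$ says $\psi(\ta)$, and the other conjuncts say that each $f_i$ takes equal values at equal arguments.
Conversely, given a solution $F$, put
\[
f_i\big(\ts_i^{\,*}(\ta,F(\ta))\big)\ceq F(\ta)_i\qquad\text{for all $i$ and $\ta$,}
\]
and choose all remaining values arbitrarily.
The implications in $\theta$ make this well defined.
Induction on the depth of $t_i$ gives $t_i(\ta)=F(\ta)_i$, which is \eqref{eq:F}.
Hence $\psi^*(\ta,F(\ta))$ yields $\psi(\ta)$, and the interpretation is good.

By \eqref{eq:F} we have $\pi F(\ta)=h(\pi\ta)$.
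Thus $\tr(F)$ is the image of $h$, which $h$ fixes pointwise.
Both assertions follow.
\end{proof}

\section{Capturing the Union Closed Fragment by an Atom}\label{sec:atom}

In Lemma \ref{lem:nf} only $\theta$ depends on $\phi$, and $\theta$ can be tested row by row.
What is left for an atom to express is the shape of the team.

\begin{defi}
For tuples of variables with $|\tu|=|\tv|=k$ and $|\ty|=|\tz|=\ell$, let
\[
\fA\models_X\usq(\tu,\ty,\tv,\tz)\ :\Longleftrightarrow\ X(\tu,\ty,\tv,\tz)\text{ is a union of squares of functions }A^k\to A^\ell.
\]
\end{defi}

\begin{prop}\label{prop:atom}
Every formula of $\fo(\usq)$ is union closed and $\eso$-definable.
\end{prop}
\begin{proof}
By Lemma \ref{lem:easy} it suffices to consider the atom, which is union closed by definition.
A relation $R$ is a union of squares if and only if
$\exists F\,\forall\tw\,(R\tw\to\tw\in\sq(F_{\tw})\subseteq R)$, where $F_{\tw}(\tu)\ceq F(\tw,\tu)$.
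The condition after $\exists F$ is first-order.
\end{proof}

The converse is the main theorem.

\begin{thm}\label{thm:main}
For every $\phi(X)\in\eso$, the property $\phi^\cup$ is defined by a formula of $\fo(\usq)$.
Hence $\fo(\usq)$ defines exactly the union closed $\eso$-properties.
In particular, it expresses every union closed formula of $\inex$.
\end{thm}
\begin{proof}
Take $\theta$ from Lemma \ref{lem:nf}, write $\ty=(\tx,\ty')$ with $|\tx|=r$, and let
\[
\zeta(\tx)\ceq\exists\tu\,\exists\ty'\,\exists\tv\,\exists\tz\,\big(\theta(\tu,\ty,\tv,\tz)\land\usq(\tu,\ty,\tv,\tz)\big).
\]
By flatness, a team on $\tu,\ty,\tv,\tz$ satisfies the conjunction if and only if it is a union of squares of solutions.
The projection of $\sq(F)$ to $\tx$ is $\tr(F)$.
So $X$ satisfies $\zeta$ if and only if it is a union of traces of solutions, that is, a union of relations satisfying $\phi$.
The remaining claims follow from Proposition \ref{prop:atom} and Lemma \ref{lem:easy}.
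\end{proof}

Conversely, every formula of $\fo(\usq)$ is equivalent to a union closed formula of $\inex$.
This follows from Proposition \ref{prop:atom} and Theorem \ref{thm:inex} below.

\section{Myopic Fragments}\label{sec:myopic}

The syntactic characterisations of \cite{HW21} are obtained by choosing one solution for each tuple of $X$.
From now on, $\theta$ is the formula that Lemma \ref{lem:nf} provides for $\phi$.
We make it \emph{symmetric} by adding the conjunct $\theta(\tv,\tz,\tu,\ty)$, which does not change the solutions.

\begin{lem}\label{lem:point}
A relation $X$ has the property $\phi^\cup$ if and only if for every $\tc\in X$ there is a solution $F$ such that all pairs $(\ta,\tb)$ in its graph satisfy
\begin{equation}\tag{$*$}
\pi\tb\in X\quad\text{and}\quad(\pi\ta=\tc\to\pi\tb=\tc).
\end{equation}
\end{lem}
\begin{proof}
By the last assertion of Lemma \ref{lem:nf}, the condition on $F$ says $\tc\in\tr(F)\subseteq X$.
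\end{proof}

Call $G\subseteq A^k\times A^\ell$ \emph{total} if every $\ta\in A^k$ is the first component of a pair in $G$.
A total relation with $G\times G\subseteq\theta^\fA$ contains the graph of a solution.
So in Lemma \ref{lem:point} we may use such relations in place of solutions.

\subsection{Existential Second-Order Logic}

A formula is \emph{myopic} if it has the form $\forall\tx\,(X\tx\to\exists\bar R\,\chi)$, where $\chi$ is first-order and positive in $X$.
Without a bound on the literals, the next theorem already has a short proof in \cite[Section 4]{HW21}.
The bound obtained there, by means of games, is eleven.

\begin{thm}
A formula $\phi(X)\in\eso$ is union closed if and only if it is equivalent to a myopic formula.
The latter can be chosen with only five literals that contain $X$ or a quantified relation.
\end{thm}
\begin{proof}
Myopic formulae are union closed because $\exists\bar R\,\chi$ is monotone in $X$.
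Conversely, by Lemma \ref{lem:point}, $\phi^\cup$ is defined by
\begin{align*}
\forall\tx\,\Big(X\tx\to\exists G\,\big(&\forall\tu\,\exists\ty\,(G\tu\ty\land X(\pi\ty)\land(\pi\tu=\tx\to\pi\ty=\tx))\\
&\land\forall\tu\ty\tv\tz\,(G\tu\ty\land G\tv\tz\to\theta)\big)\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Inclusion-Exclusion Logic}

Atoms $\tx\ty\subseteq\tx\tz$ and $\tx\ty\excl\tx\tz$ are called \emph{guarded}.
Following \cite{HW21}, a formula $\mu(\tx)\in\inex$ is \emph{$\tx$-myopic} if it does not quantify $\tx$, and each of its dependency atoms either is guarded, or has the form $\ty\subseteq\tx$ and lies outside all disjunctions.
Hoelzel and Wilke need eight dependency atoms in their normal form.

\begin{thm}\label{thm:inex}
The $\tx$-myopic formulae define exactly the union closed $\eso$-properties.
One inclusion atom and one exclusion atom suffice.
\end{thm}
\begin{proof}
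Myopic formulae are $\eso$-definable by Lemma \ref{lem:easy}.
For union closure we recall the argument of \cite{HW21}.
Suppose that $\mu$ holds in each $X_i$, fix the teams witnessing this at all subformulae, and let $X=\bigcup_iX_i$.
For each $\tc\in X$ choose $i$ with $\tc\in X_i$ and take, at every subformula, the rows with $\tx=\tc$ from the $i$th witness.
The semantic clauses, the literals and the guarded atoms concern each value of $\tx$ separately, so they hold for the assembled teams.
At an atom $\ty\subseteq\tx$ no disjunction has removed rows.
There $\tx$ ranges over $X_i$ in the $i$th witness and over $X\supseteq X_i$ in the assembled team, so this atom holds as well.

For the converse we show that $\phi^\cup$ is defined by
\[
\mu(\tx)\ceq\forall\tu\,\exists\ty\,\Big(\pi\ty\subseteq\tx\land(\pi\tu\ne\tx\lor\pi\ty=\tx)\land\forall\tv\,\forall\tz\,\big(\theta\lor(\tx\tu\ty\excl\tx\tv\tz)\big)\Big).
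\]
A choice for $\exists\ty$ is a family of total relations $G_{\tc}$, one for each $\tc\in X$.
The first two conjuncts say that all pairs in $G_{\tc}$ satisfy $(*)$.
Since exclusion is downwards closed, the third says that the exclusion atom holds in the team $Z$ of all rows $(\tc,p,q)$ with $p\in G_{\tc}$, $q\in A^k\times A^\ell$ and $(p,q)\notin\theta^\fA$.

If $G_{\tc}\times G_{\tc}\subseteq\theta^\fA$ for all $\tc$, then every row of $Z$ has $p\in G_{\tc}$ and $q\notin G_{\tc}$, so the atom holds.
Otherwise some $p,q\in G_{\tc}$ violate $\theta$.
By symmetry $Z$ then contains both $(\tc,p,q)$ and $(\tc,q,p)$, and the atom fails.
Now apply Lemma \ref{lem:point}.
\end{proof}

The further normal form $\exists\ts\,(\ts\subseteq\tx\land\mu')$ of \cite{HW21}, with only guarded atoms in $\mu'$, results from replacing $\pi\ty\subseteq\tx$ in $\mu$ by $(\tx,\pi\ty)\subseteq(\tx,\ts)$.
Indeed, for each $\tc$ the values of $\ts$ form a subset of $X$, which may be taken to be all of $X$.

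\begin{rem}
Neither atom of $\mu$ can be spared.
Formulae without inclusion atoms are downwards closed, and $\fo(\subseteq)$ is too weak by \cite{GH13}.
Guarded inclusion atoms, however, are not needed, contrary to a claim in \cite[Section 6.2]{HW21}.
The argument there assumes that the quantifier binding $z$ in $z\subseteq x$ can be moved to the front, which fails below a universal quantifier.
The proposed example, closure under successors, is defined by $\forall y\,\exists z\,(z\subseteq x\land(\neg Exy\lor z=y))$.
\end{rem}

\section{The Union Game Atom}\label{sec:game}

Theorem \ref{thm:main} does not depend on this section.
Its purpose is to obtain the statement of \cite[Section 7]{HW21} also for the atom used there, whose definition we first recall.

A \emph{game} $\cG=(V,V_0,V_1,E,T,\Eex)$ has vertices $V$, partitioned into $V_0$ and $V_1$, moves $E\subseteq V^2$, targets $T\subseteq V$ and exclusion edges $\Eex\subseteq V^2$.
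A set $W\subseteq V$ is \emph{winning} if it contains some successor of each of its $V_0$-vertices and all successors of each of its $V_1$-vertices, and $W^2\cap\Eex=\varnothing$.
Let $\cT(\cG)\ceq\{W\cap T:W\text{ winning}\}$.
The \emph{component} of a target consists of the vertices reachable from it by moves that do not enter $T$.
In a \emph{union game} the components are disjoint and each exclusion edge lies within one of them.

Let $\cV$ consist of twelve blocks of variables, of length $m$ or $2m$.
Projecting a team to these blocks gives unary and binary relations $V,V_0,V_1,E,T,\Eex,\sim$ on $A^m$, and a \emph{companion} for each of the five other than $V_0,V_1$.
The team is \emph{complete} if $V=V_0\cup V_1$ and each of the five, together with its companion, covers $A^m$ or $A^m\times A^m$.
It \emph{encodes} $\cG$ if the companions are the complements, $(V,V_0,V_1,E,T,\Eex)$ is a game with congruence $\sim$, and the quotient is a union game $\cG$.
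The atom $\ugame(\cV,\tw)$ holds in the empty team.
It holds in a non-empty team $X$ if and only if $X$ is complete and, whenever $X$ encodes some $\cG$, we have $X(\tw)/{\sim}\in\cT(\cG)$.

\begin{thm}\label{thm:game}
Every union closed $\eso$-property is definable in $\fo(\ugame)$.
Conversely, every formula of $\fo(\ugame)$ is union closed and, on finite structures, $\eso$-definable.
\end{thm}
\begin{proof}
Given $\phi$ and $\fA$, let the targets of $\cG$ be the tuples $\tc\in A^r$, and let the moves be
\[
\tc\longrightarrow(\tc,\ta)\longrightarrow(\tc,\ta,\tb)\longrightarrow\pi\tb
\]
for all $\ta\in A^k$ and $\tb\in A^\ell$ such that $\pi\ta=\tc$ implies $\pi\tb=\tc$.
The vertices are those displayed, and $V_0$ consists of the pairs $(\tc,\ta)$.
Join $(\tc,\ta,\tb)$ and $(\tc,\ta',\tb')$ by an exclusion edge if $\theta(\ta,\tb,\ta',\tb')$ fails.
This is a union game.
A winning set $W$ with $W\cap T=X$ gives, for each $\tc\in X$, a total relation $G_{\tc}\ceq\{(\ta,\tb):(\tc,\ta,\tb)\in W\}$ with $(*)$ and $G_{\tc}\times G_{\tc}\subseteq\theta^\fA$.
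Conversely, such relations give a winning set with targets $X$.
By Lemma \ref{lem:point}, $\cT(\cG)$ is the property $\phi^\cup$.

We store $\cG$ in a team as in \cite{HW21}.
Let $(e_1,e_2,e_3,\tc,\ta,\tb)$ code $\tc$ if $e_1=e_2=e_3$, code $(\tc,\ta)$ if $e_1=e_2\ne e_3$, and code $(\tc,\ta,\tb)$ if this is a vertex and $e_1\ne e_2=e_3$.
Let $\sim$ relate codes of the same vertex.
The twelve relations are then first-order definable.
For $|A|\ge2$ none of them is empty, since some tuples code nothing and $\theta$ contains the conjunct $\pi\tu=\pi\tv\to y_1=z_1$, which produces exclusion edges.
Let the first-order formula $\gamma(\cV,\tw,\tx)$ say that each block lies in its relation and that $\tw$ codes the target $\tx$.
Consider
\[
\forall\cV\,\forall\tw\,\big(\neg\gamma\lor(\gamma\land\ugame(\cV,\tw))\big)\ \land\ \exists e\,\big(e\ne x_1\lor\theta(e,\dots,e)\big)
\]
on a non-empty team $X$.
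If $|A|\ge2$, the second conjunct is true and the rows satisfying $\gamma$ encode $\cG$, so the formula says $X\in\cT(\cG)$.
If $|A|=1$, then $\gamma$ is unsatisfiable and the formula says that the only function $A^k\to A^\ell$ is a solution.
In both cases it defines $\phi^\cup$.

For the converse, Lemma \ref{lem:easy} lets us consider the atom alone, and we again follow \cite{HW21}.
On finite structures it is in NP, hence $\eso$-definable by Fagin's Theorem \cite{Fag74}.
Let $X$ be a non-empty union of non-empty teams $X_i$ satisfying the atom.
Then $X$ is complete.
If it encodes $\cG$, then so does each $X_i$, because completeness prevents any of the twelve relations from being smaller in $X_i$ than in $X$.
It remains to see that $\cT(\cG)$ is closed under unions.
Given winning sets $W_i$, choose for each $t\in U\ceq\bigcup_i(W_i\cap T)$ one that contains $t$, and keep its part in the component of $t$.
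Moves leave a component only into $T$ and exclusion edges never do, so the union of these parts is winning.
It meets $T$ in $U$.
\end{proof}

\begin{rem}
The restriction to finite structures in Theorem \ref{thm:game} is necessary.
Take two targets $t,t'$, paths of length $n$ from both to a common vertex, and the exclusion edge $(t,t)$.
Write this game into a complete team with $m=1$, in which $w$ has the constant value $t$.
It is not a union game, so the atom holds.
In a non-principal ultraproduct over $n$ the two paths never meet.
The resulting team encodes a union game in which no winning set contains $t$, so the atom fails.
As $\eso$-properties are preserved by ultraproducts, $\ugame$ is not $\eso$-definable over all structures.
Theorem \ref{thm:main} needs no such restriction.
\end{rem}

\section{Concluding Remarks}

All characterisations in this paper come from Lemma \ref{lem:nf}.
They differ only in how the condition $\sq(F)\subseteq\theta^\fA$ is enforced: by the shape of a team, by a quantified relation, by an exclusion atom, or by exclusion edges.

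Hoelzel and Wilke suggested that an atom more natural than theirs might exist.
It cannot be first-order definable, since all such union closed atoms are expressible in inclusion logic \cite{GH13}.
The atom $\usq$ comes close, being the union closure of the first-order property of being a square.
Like $\ugame$ and $\mathcal R$, it refers to the universe, because the functions have to be total.
We leave open whether an atom that depends on the relation alone can capture the fragment.

\end{document}
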